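\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tvd}[2]{\|#1-#2\|_{\mathrm{tvd}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pcut}{\Pi_{\mathrm{cut}}}

\title{Hierarchical Clustering in Sublinear Space:\\
The Pass--Approximation Threshold in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

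\begin{abstract}
How well can a streaming algorithm measure the hierarchical structure of an $n$-vertex graph if it cannot store even one bit per vertex? We study the estimation of the optimal value of Dasgupta's objective, for which ratio $n$ is trivial. We show that \emph{with $p$ passes and sublinear memory, the best ratio is $n/p$ up to polylogarithmic factors}. This holds for all $p$ up to a fixed power of $n$, and for every memory size between $\poly(p\log n)$ and roughly $n/p^2$.
\begin{itemize}
\item There is a $p$-pass algorithm with ratio $O(n\log n/p)$ that uses $\poly(p\log n)$ bits on all weighted graphs.
\item Any $p$-pass algorithm with ratio $o(n/(p\log^4 n))$ needs $\Omega(n/(p^2\log n))$ bits, even on unweighted graphs of maximum degree $8$.
\item The polynomial loss in $p$ in this space bound is necessary: on bounded-degree graphs, $p$ passes and $\Ot(n/p^{1/4})$ bits give ratio $\Ot(p^{3/2})$.
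\end{itemize}
For polylogarithmically many passes, this raises the lower bound of Assadi, Chatziafratis, {\L}\k{a}cki, Mirrokni and Wang from $\log n/\log\log n$ to $n/\polylog\,n$. The first algorithm is classical, but it finds the part of the graph that it needs by simulating a truncated quantum walk.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchical clustering (HC) organizes a data set into a tree of nested clusters. When the data is a similarity graph too large for memory, it is natural to read its edges as a stream. Assadi, Chatziafratis, {\L}\k{a}cki, Mirrokni and Wang~\cite{ACLMW} asked how the memory of a streaming HC algorithm trades off against its accuracy. They showed, as did Agarwal, Khanna, Li and Patil~\cite{AKLP} independently, that one pass and $\Ot(n)$ bits\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$.} suffice for a constant-factor approximation in unbounded time.

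With less memory an algorithm cannot hold a tree, but it may still estimate the cost of the best one, and so tell whether the data has a good hierarchy at all. Little was known in this regime. The lower bound of~\cite{ACLMW} left open an $O(\log n)$-approximation in polylogarithmic space with a few passes, while, to our knowledge, no algorithm with $o(n)$ memory improved polynomially on the trivial ratio $n$ on general graphs. This leads to the following question.
\begin{center}
\emph{What is the best approximation ratio achievable with $p$ passes and sublinear memory?}
\end{center}
We show that the answer is $n/p$, up to polylogarithmic factors. Over a wide range of memory sizes, the ratio is determined by the number of passes alone.

\subsection{Background, Problem Definition, and Related Work}

Dasgupta's objective~\cite{Das} charges each edge its weight times the size of the smallest cluster containing both endpoints. We write $\OPT$ for the minimum total charge and $W$ for the total edge weight. As $W\le\OPT\le nW$, a single counter estimates $\OPT$ within a factor $n$. Offline, ratio $O(\sqrt{\log n})$ is achievable in polynomial time~\cite{CC,CKMM}.

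The strongest streaming lower bounds for this estimation problem that we know of are the following two from~\cite{ACLMW}.
\begin{itemize}
\item With $\polylog\,n$ passes, ratio $o(\log n/\log\log n)$ needs $n/\polylog\,n$ bits.
\item With one pass, ratio $o(n^{1/2-\delta})$ needs $\Omega(n^{\delta}/\log n)$ bits.
\end{itemize}
The first uses the lower bound of Assadi and N.~\cite{AN} for gap cycle counting, a problem introduced in~\cite{VY}. The second uses a problem about one expander versus many. In related work on constraint satisfaction, Fei, Minzer and Wang~\cite{FMW} prove $p$-pass space lower bounds of $n\cdot 2^{-O(p)}$, and Fei and Rubinfeld~\cite{FR} obtain multi-pass algorithms from property testers with few adaptive rounds.

\subsection{Our Contributions}

Our first result shows that each additional pass buys accuracy, even with very little memory.

\begin{result}[Theorem~\ref{thm:upper}]\label{res:upper}
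There is a constant $c>0$ such that, for every $p\le n^c$, a $p$-pass algorithm with $\poly(p\log n)$ bits estimates $\OPT$ on weighted graphs within a factor $O(n\log n/p)$.
\end{result}

Our second result shows that almost linear memory does no better.

\begin{result}[Theorem~\ref{thm:lower}]\label{res:lower}
For every $p\le\sqrt n$, any $p$-pass algorithm that estimates $\OPT$ within a factor $o(n/(p\log^4n))$ needs $\Omega(n/(p^2\log n))$ bits, even on unweighted graphs of maximum degree $8$.
\end{result}

Together, these determine the optimal ratio up to a factor $O(\log^5 n)$ for all $p\le n^c$ and all memory sizes $s$ with $(p\log n)^C\le s\le n/(Cp^2\log n)$, where $C$ is a constant. Result~\ref{res:lower} implies both lower bounds quoted above. For polylogarithmically many passes it gives a dichotomy: $n\cdot\polylog\,n$ bits allow a constant ratio, whereas $n/\polylog\,n$ bits allow no ratio below $n/\polylog\,n$.

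The space bound in Result~\ref{res:lower} weakens polynomially with $p$. Our last result shows that it must.

\begin{result}[Theorem~\ref{thm:landmarks}]\label{res:landmarks}
On unweighted bounded-degree graphs and for every $p\le n$, a $p$-pass algorithm with $\Ot(n/p^{1/4})$ bits estimates $\OPT$ within a factor $\Ot(p^{3/2})$.
\end{result}

In particular, on such graphs ratio $n^{\varepsilon}$ is achievable with $n^{1-\Omega(\varepsilon)}$ bits and at most $n^{\varepsilon}$ passes.

\paragraph{What remains open.} We determine the ratio, but the memory needed to beat it only up to a polynomial factor in $p\log n$. The constant $c$ in Result~\ref{res:upper} is small, and we do not know whether the bound extends to $p$ near $\sqrt n$. Result~\ref{res:landmarks} is proved only for bounded degree, and its post-processing takes exponential time.

\subsection{Our Techniques}

\paragraph{Algorithmic results.} To get ratio about $n/q$, it is enough to distinguish $\OPT\le qW$ from $\OPT\gg nW/q$. In the first case the graph breaks into small pieces with very few edges between them, so a typical random walk of about $q^2$ steps stays in a small region. Conversely, if most such walks stay in small regions, then the graph has a cheap tree. For the converse we use entropy increments, in the manner of~\cite{BDKY}, and correlated sampling~\cite{KT}. Local diffusions have been used for partitioning since~\cite{ST}.

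Running the walks directly would take $q^2$ passes and give only ratio $n/\sqrt p$. The stitching method of~\cite{DGP} saves a square root in passes, but it stores short walks from many potential starting points, while our memory is $\poly(q\log n)$. Breadth-first search is fast enough, but after leaking out of a piece it can grow exponentially.

We instead use Carne's expansion of the $t$-step walk in Chebyshev polynomials of degree about $\sqrt t$~\cite{Car}. These polynomials are realized by Szegedy's quantum walk~\cite{Sze}, a fact that underlies quantum fast-forwarding~\cite{AS}. We simulate this walk classically and discard light vertices after each step. Since each step is an isometry and discarding is an orthogonal projection, errors add up instead of compounding. Uneven degrees are a further obstacle, because a wave can pass through low-degree vertices that the random walk avoids. We slow those vertices down with loops, and analyze the result using two partitions at very different scales.

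\paragraph{Lower bound results.} We hide one bit in $m\approx n/p$ long paths simultaneously. If the bit is $0$, the paths close up into short components. If it is $1$, they form a subdivided expander. The two values of $\OPT$ differ by a factor of about $m$.

The paths run through a random switching network, and the bit is the parity of the labels along any one of them. A parallel decision tree must therefore read an entire path, which we show it cannot do in few rounds. The round-preserving lifting theorem of Chattopadhyay, Filmus, Koroth, Meir and Pitassi~\cite{CFKMP} then gives a communication bound. Hiding information behind layers of random permutations, and amplifying hardness by parities, are ideas from~\cite{AN,CKPSSY}.

\section{Preliminaries}

\paragraph{Notation.} The input is a simple undirected graph $G=(V,E,w)$ on $n$ vertices, with positive integer weights bounded by $\poly(n)$. Each edge arrives once per pass, in an adversarial order that is the same in all passes. Space is measured in bits, and $n$ is assumed large. We write $d(v)$ for the weighted degree and $\vol(S)=\sum_{v\in S}d(v)$. All vector norms are Euclidean.

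\subsection{Problem Definition}

\begin{problem}[Estimating Dasgupta's cost]
For a rooted tree $\TT$ with leaf set $V$, let $|\TT[u\vee v]|$ be the number of leaves below the lowest common ancestor of $u$ and $v$. Define
\[
\OPT=\min_{\TT}\sum_{uv\in E}w(uv)\,|\TT[u\vee v]|.
\]
An algorithm has \emph{ratio} $\alpha$ if, on every input, with probability at least $2/3$ it outputs a number $Z$ with $Z\le\OPT\le\alpha Z$.
\end{problem}

\subsection{Standard Results on Dasgupta's Cost}

For an integer $k\ge1$, let $c(k)$ be the least weight of the edges cut by a partition of $V$ into parts of size at most $k$. The following bounds are in the spirit of~\cite{CC}.

\begin{lemma}\label{lem:profile}
For every $k\ge 1$ and every power of two $k_0$:
\begin{enumerate}
\item[(a)] $k\,c(k)\le\OPT$;
\item[(b)] $\OPT\le kW+n\,c(k)$;
\item[(c)] $\OPT\le k_0W+\sum_{k'}2k'c(k')$, where $k'$ ranges over the powers of two in $[k_0,n)$.
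\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the maximal subtrees with at most $k$ leaves partition $V$, and every edge between two of them pays more than $k$. For (b), make the parts of an optimal partition the children of the root.

For (c), take an optimal partition for each $k'$ and refine successively, from the largest scale to the smallest. If $k'$ is the largest scale at which an edge is cut, the edge lies in a cluster of size at most $2k'$. An edge that is never cut lies in a cluster of size at most $k_0$.
\end{proof}

\subsection{Standard Tools}

\begin{proposition}[Correlated sampling~\cite{KT}]\label{prop:corr}
Given distributions $(\mu_v)$ on a finite set, there are jointly distributed samples $\lambda(v)\sim\mu_v$ with $\Pr[\lambda(u)\ne\lambda(v)]\le2\tvd{\mu_u}{\mu_v}$ for all $u,v$.
\end{proposition}

\begin{proposition}[Heavy hitters~\cite{MG}]\label{prop:mg}
In one pass over a stream of items with nonnegative weights, a deterministic algorithm with $k$ counters finds a set of at most $k$ items that includes every item carrying more than a $1/k$ fraction of the total weight.
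\end{proposition}

\begin{proposition}[Cut sparsifiers; see~\cite{McG}]\label{prop:sparsifier}
In one pass over the edges of a multigraph with $n'\le n$ vertices and $\poly(n)$ edges, $\Ot(n')$ bits suffice to compute, with high probability, a weighted graph that preserves all cuts within a constant factor.
\end{proposition}

A \emph{parallel decision tree} of depth $r$ queries its input bits in $r$ adaptive batches. For a partial function $f$ on $\nu$ bits, let $f\circ\mathrm{IP}_g$ be the following two-party problem. Alice holds $x^1,\dots,x^\nu\in\{0,1\}^g$, Bob holds $y^1,\dots,y^\nu\in\{0,1\}^g$, and they must evaluate $f$ on the bits $\langle x^i,y^i\rangle\bmod2$. We use the inner-product case of the randomized lifting theorem of~\cite{CFKMP}, which preserves rounds.

\begin{proposition}[\cite{CFKMP}]\label{prop:lifting}
There is a constant $c_0$ such that the following holds for large $\nu$ and $g\ge c_0\log\nu$. If $f\circ\mathrm{IP}_g$ has a public-coin protocol with $r$ rounds, $C$ bits of communication and error $1/3$, then $f$ has a randomized parallel decision tree with depth $O(r)$, $O(C/g+1)$ queries in total, and error at most $2/5$.
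\end{proposition}

\section{An Algorithm with $\poly(p\log n)$ Memory}\label{sec:upper}

We prove Result~\ref{res:upper} in the following form. To recover it, take $q=\Theta(p/\log n)$; if this is less than $2$, output $W$.

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that, for every integer $2\le q\le n^c$, there is an algorithm with ratio $8n/q$ that makes $O(q\log n)$ passes and uses $(q\log n)^{O(1)}$ bits.
\end{theorem}

\subsection{A High-Level Overview of the Proof of Theorem~\ref{thm:upper}}

Ignore isolated vertices, and assume $W>0$. Let $P$ be the lazy random walk, which stays put with probability $1/2$ and otherwise follows an edge chosen in proportion to its weight. Let $X_0,X_1,\dots$ be this walk started from the stationary distribution $\pi(v)=d(v)/2W$.

Let $\Gamma=O(\log n)$ exceed by two the base-two logarithm of the largest possible degree. We fix the following parameters, in this order:
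\begin{gather*}
t=\lceil q^2\ln n\rceil,\qquad K_1=16q^2t,\qquad \Lambda=32q(t+1)K_1,\qquad \theta=\frac1{8qt\sqrt\Lambda},\\
J=\Big\lceil\sqrt{2t\ln(6/\theta)}\Big\rceil,\qquad K_2=\Big\lceil\frac{162\,\Gamma\Lambda qJ^6}{\theta^2}\Big\rceil,\qquad \xi=\frac{\theta}{3J\sqrt{K_2}},\qquad K=1+J\lceil2\xi^{-2}\rceil .
\end{gather*}
All of them and their reciprocals are at most $(q\log n)^{O(1)}$. For small enough $c$ we thus have $K\le n/q$, $q\le\sqrt n$ and $J=O(q\log n)$.

Suppose each vertex $v$ is assigned a \emph{region} $R_v\subseteq V$ with $v\in R_v$ and $|R_v|\le K$. Define the \emph{escape probability}
\[
\eta=\Pr\big[X_\tau\notin R_{X_0}\text{ for some }\tau\le t\big].
\]

\begin{lemma}\label{lem:sound}
For every choice of regions, $c(K)\le(3/q+2\eta)W$.
\end{lemma}

\begin{lemma}\label{lem:complete}
There is a deterministic procedure that, given $v$, computes a region $R_v$ in $O(J)$ passes and $(q\log n)^{O(1)}$ bits. If $\OPT\le qW$, these regions satisfy $\eta\le1/(4q)$.
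\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} (assuming Lemmas~\ref{lem:sound} and~\ref{lem:complete})]
In the first pass, compute $W$ and sample $q$ independent vertices from $\pi$, each as a random endpoint of an edge drawn by weight. Compute their regions in parallel. In one more pass, store the degrees of the vertices in each region and the edges between them.

From each sampled vertex $v$, simulate one walk of $t$ steps, stopping if it leaves $R_v$. Output $W$ if no walk leaves its region, and $qW$ otherwise. The output is $W$ with probability $(1-\eta)^q$.

If $\OPT\le qW$, this probability is at least $3/4$ by Lemma~\ref{lem:complete}, and $W$ is a valid answer. If $\OPT>8nW/q$, then $\eta>2/q$, because otherwise Lemmas~\ref{lem:profile}(b) and~\ref{lem:sound} give $\OPT\le KW+7nW/q\le8nW/q$. The output is then $qW$ with probability at least $1-e^{-2}$, and this is valid since $qW\le\OPT\le nW$. In the remaining case both answers are valid.
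\end{proof}

\subsection{Step One: Confined Walks Give a Cheap Partition}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $h_j=H(X_j\mid X_0)$, in nats. By the Markov property and stationarity, $H(X_{j+1}\mid X_0,X_1)=h_j$. Therefore
\[
h_{j+1}-h_j=I(X_1;X_{j+1}\mid X_0)=\Exp\,\mathrm{KL}\big(P^j(X_1,\cdot)\,\big\|\,P^{j+1}(X_0,\cdot)\big).
\]
As $h_0=0$ and $h_t\le\ln n$, some $j<t$ has $h_{j+1}-h_j\le 1/q^2$. For this $j$, the inequalities of Pinsker and Jensen give
\[
\Exp\tvd{P^j(X_1,\cdot)}{P^{j+1}(X_0,\cdot)}\le\frac1{\sqrt2\,q}.
\]
We may generate $(X_0,X_1)$ by drawing a randomly oriented edge $(u,v)$ by weight, setting $X_0=u$, and letting $X_1$ be $u$ or $v$ with equal probability. The triangle inequality then gives
\[
\Exp\tvd{P^j(u,\cdot)}{P^j(v,\cdot)}\le\sqrt2/q .
\]

Draw labels $\lambda(v)\sim P^j(v,\cdot)$ by Proposition~\ref{prop:corr}. The edges whose endpoints receive different labels have expected weight at most $3W/q$.

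Call $v$ \emph{stray} if $v\notin R_{\lambda(v)}$. Make each stray vertex a singleton, and group the other vertices by label. The group with label $x$ is contained in $R_x$, so every part has size at most $K$. By reversibility, a vertex drawn from $\pi$ is stray with probability
\[
\Pr[X_0\notin R_{X_j}]=\Pr[X_j\notin R_{X_0}]\le\eta .
\]
Hence the edges incident to stray vertices have expected weight at most $2\eta W$.
\end{proof}

\subsection{Step Two: Computing Regions by a Truncated Quantum Walk}

Fix a start vertex $v$. Let $\mu=\mu(v)$ be the integer power of two, possibly less than $1$, with
\[
\Lambda\mu\le d(v)<2\Lambda\mu .
\]
It takes at most $\Gamma$ values as $v$ varies. Form $G_\mu$ by adding a loop of weight $\mu-d(u)$ at every vertex $u$ with $d(u)<\mu$. Its degrees are $d_\mu(u)=\max\{d(u),\mu\}$. Let $N$ be its normalized adjacency matrix, with entries $w(u,x)/\sqrt{d_\mu(u)d_\mu(x)}$, and let $M=(I+N)/2$.

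We work with real vectors indexed by the arcs of $G_\mu$. Each edge gives two opposite arcs, and each loop gives one arc. The first vertex of an arc is its \emph{tail}. For $A\subseteq V$, let $\Pi_A$ be the projection onto the arcs with tail in $A$.

Let $\varphi_u$ be the unit vector with entry $\sqrt{w(u,x)/d_\mu(u)}$ on each arc $(u,x)$ and zero elsewhere. Let $B$ be the matrix with columns $\varphi_u$, so that $B^\top B=I$. Let $F$ reverse every arc, so that $F^2=I$ and $B^\top FB=N$. Szegedy's walk is the orthogonal matrix
\[
U=FC,\qquad\text{where}\qquad C=2BB^\top-I .
\]
The reflection $C$ acts separately on the arcs of each tail, so it commutes with every $\Pi_A$.

Since $UB=FB$, we have $U^2B=2UBN-B$. Thus the matrices $B^\top U^jB$ satisfy the recurrence and initial conditions of the Chebyshev polynomials $T_j$. Writing $\psi_j=U^j\varphi_v$, we obtain
\begin{equation}\label{eq:cheb}
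a_j:=B^\top\psi_j=T_j(N)e_v .
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Computing $R_v$.} Set $\widetilde\psi_0=\varphi_v$ and $A_0=\{v\}$. For $j=1,\dots,J$:
\begin{enumerate}
\item[$(i)$] Find a set $A_j$ of at most $\lceil2\xi^{-2}\rceil$ vertices that includes every $u$ with $\|\Pi_{\{u\}}U\widetilde\psi_{j-1}\|>\xi$.
\item[$(ii)$] Set $\widetilde\psi_j=\Pi_{A_j}U\widetilde\psi_{j-1}$.
\end{enumerate}
Return $R_v=A_0\cup\dots\cup A_J$.
\end{minipage}}
\end{center}

\paragraph{Implementation.} One pass gives $d(v)$, which specifies $\widetilde\psi_0$. For $j\ge1$, the vector $\widetilde\psi_j$ is supported on arcs from $A_j$ to $A_{j-1}$. We store it explicitly, together with the weights of these arcs and the degrees of $A_j$. The entries of the next vector are
\[
(U\widetilde\psi_j)(u,x)=2\langle\varphi_x,\widetilde\psi_j\rangle\,\varphi_x(x,u)-\widetilde\psi_j(x,u).
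\]
Such an entry vanishes unless $x\in A_j$, and it can be evaluated when the edge $xu$ arrives. Loops are handled from memory.

The squared entries sum to at most $1$. So Proposition~\ref{prop:mg}, applied to these squares grouped by tail, performs step $(i)$ in one pass. A second pass collects the entries and degrees for step $(ii)$. This proves the resource bounds of Lemma~\ref{lem:complete}. We analyze exact arithmetic and account for rounding at the end.

\subsection{Step Three: The Regions Confine the Walk}

Assume $\OPT\le qW$. By Lemma~\ref{lem:profile}(a), for $i=1,2$ there is a partition $\PP_i$ with parts of size at most $K_i$ that cuts weight at most $qW/K_i$. We use $\PP_2$ to control the quantum walk and $\PP_1$ to control the random walk.

Define $\gamma(v)=\max_{j\le J}\|(I-\Pi_S)\psi_j\|$, where $S$ is the part of $\PP_2$ containing $v$.

\begin{claim}\label{clm:leak}
$\Exp_{v\sim\pi}\,\gamma(v)\le\theta/(3J)$.
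\end{claim}
\begin{proof}
Let $\Pcut$ project onto the arcs of the edges cut by $\PP_2$, and let $\ell_i(v)=\|\Pcut Ba_i\|$. We have $\psi_0=Ba_0$ and $\psi_j=F(2Ba_{j-1}-\psi_{j-1})$, and $\Pcut$ commutes with $F$. By induction,
\[
\|\Pcut\psi_j\|\le3\sum_{i<J}\ell_i(v)\qquad(j\le J).
\]
If an arc has its tail outside $S$ and is not cut, then its reverse also has its tail outside $S$. As $C$ commutes with $\Pi_S$, this gives
\[
\|(I-\Pi_S)\psi_j\|\le\|(I-\Pi_S)\psi_{j-1}\|+\|\Pcut\psi_j\| .
\]
Hence $\gamma(v)\le3J\sum_{i<J}\ell_i(v)$.

Let $w_{\mathrm{cut}}(x)$ be the weight of the cut edges at $x$. By~\eqref{eq:cheb},
\[
\ell_i(v)^2=\sum_x T_i(N)_{xv}^2\,\frac{w_{\mathrm{cut}}(x)}{d_\mu(x)} .
\]
All vertices $v$ with the same value of $\mu$ share the same matrix $N$, and the rows of $T_i(N)$ have norm at most $1$. Using $d(v)<2\Lambda\mu$ and $d_\mu(x)\ge\mu$, we get
\[
\sum_{v:\,\mu(v)=\mu}d(v)\,\ell_i(v)^2\le2\Lambda\sum_xw_{\mathrm{cut}}(x)\le\frac{4\Lambda qW}{K_2}.
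\]
Summing over $\mu$ gives $\Exp_\pi\,\ell_i^2\le2\Gamma\Lambda q/K_2$. Therefore $\Exp_\pi\gamma\le3J^2\sqrt{2\Gamma\Lambda q/K_2}\le\theta/(3J)$.
\end{proof}

Let $\varepsilon(v)$ be the maximum, over $\tau\le t$, of the norm of the restriction of $M^\tau e_v$ to $V\setminus R_v$.

\begin{claim}\label{clm:heat}
$\Exp_{v\sim\pi}\,\varepsilon(v)\le\theta$.
\end{claim}
\begin{proof}
Let $\delta_j=\|\psi_j-\widetilde\psi_j\|$, and abbreviate $\psi'=U\widetilde\psi_{j-1}$ and $\Pi=\Pi_{A_j}$. Since $U$ is orthogonal, $\|\psi_j-\psi'\|=\delta_{j-1}$. Write
\[
\psi_j-\widetilde\psi_j=\big(\Pi+(I-\Pi)\Pi_S\big)(\psi_j-\psi')+(I-\Pi)\Pi_S\psi'+(I-\Pi)(I-\Pi_S)\psi_j .
\]
The first term is a coordinate projection of $\psi_j-\psi'$, so its norm is at most $\delta_{j-1}$. The second involves at most $K_2$ tails, each carrying norm at most $\xi$. The third has norm at most $\gamma(v)$. Thus, for all $j\le J$,
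\begin{equation}\label{eq:delta}
\delta_j\le J\big(\xi\sqrt{K_2}+\gamma(v)\big)=\theta/3+J\gamma(v).
\end{equation}
For $u\notin R_v$ we have $a_j(u)=\langle\varphi_u,\psi_j-\widetilde\psi_j\rangle$. So the restriction of $a_j$ to $V\setminus R_v$ has norm at most $\delta_j$.

Let $Y_\tau$ be a sum of $\tau$ independent variables equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The identity $\big(\frac{1+\cos\alpha}2\big)^\tau=\Exp\cos(\alpha Y_\tau)$ gives
\[
M^\tau e_v=\Exp\,a_{|Y_\tau|}.
\]
Every $a_j$ has norm at most $1$, and Hoeffding's inequality gives $\Pr[|Y_\tau|>J]\le2e^{-J^2/2t}\le\theta/3$. Therefore $\varepsilon(v)\le2\theta/3+J\gamma(v)$, and Claim~\ref{clm:leak} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Call a vertex $u$ \emph{light} if $d(u)<\vol(S')/\Lambda$, where $S'$ is its part in $\PP_1$. The light vertices have $\pi$-measure at most $K_1/\Lambda$. Call the walk $X_0,\dots,X_t$ \emph{tame} if it crosses no edge cut by $\PP_1$ and visits no light vertex. By stationarity,
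\[
\Pr[\text{not tame}]\le\frac{tq}{2K_1}+\frac{(t+1)K_1}{\Lambda}=\frac1{16q}.
\]

Consider a tame walk from $v\in S'$. We have $\vol(S')\le\Lambda d(v)$, and every visited vertex $u$ has $d(u)\ge d(v)/\Lambda\ge\mu(v)$. So the walk meets no added loop, and its trajectory has the same probability under the lazy walk on $G_\mu$. For $1\le\tau\le t$, Cauchy--Schwarz now gives
\[
\Pr[\text{tame and }X_\tau\notin R_v\mid X_0=v]\le\sum_{\substack{u\in S'\setminus R_v\\ d(u)\ge\mu}}(M^\tau)_{uv}\sqrt{\frac{d(u)}{d(v)}}\le\varepsilon(v)\sqrt\Lambda .
\]
If $v$ is light, the left side is zero, so the final bound holds for every $v$. Summing over $\tau$ and applying Claim~\ref{clm:heat},
\[
\eta\le\frac1{16q}+t\sqrt\Lambda\,\theta=\frac3{16q}.
\]

Finally, arithmetic with $O(\log n)$ bits perturbs each step by a vector of norm at most $\xi$. The factor $2$ in the number of counters covers its effect on step $(i)$. Rounding adds at most $J\xi\le\theta/3$ to~\eqref{eq:delta}, which changes the last bound to $11/(48q)<1/(4q)$.
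\end{proof}

\section{A Lower Bound for Algorithms with Almost Linear Memory}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c'>0$ such that, for every $1\le p\le\sqrt n$, any $p$-pass algorithm with ratio $c'n/(p\log^4n)$ on unweighted graphs of maximum degree $8$ uses $\Omega(n/(p^2\log n))$ bits.
\end{theorem}

We define a query problem, prove that it is hard for parallel decision trees, and encode its two-party version as a graph.

\subsection{Step One: The Track Parity Problem}

Let $m=2^b$. A network with $L$ layers has a \emph{cell} $(l,y)$ for every $l\in[L]$ and $y\in\{0,1\}^{b-1}$. The cell holds a \emph{switch bit} $\sigma(l,y)$ and two \emph{twist bits} $\tau(l,y,0)$ and $\tau(l,y,1)$.

A token has a position in $\{0,1\}^b$. If it enters layer $l$ at position $(a,y)$, where $a$ is one bit, then it visits cell $(l,y)$, collects $\tau(l,y,a)$, and moves to position $(y,a\oplus\sigma(l,y))$. Each layer permutes the positions. The route of a token through all layers is a \emph{track}. There are $m$ tracks, and each twist bit is collected by exactly one of them.

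\begin{problem}[Track Parity]
The input consists of the $\nu=3mL/2$ bits of a network. It is promised that the twist bits collected along every track have the same parity $\beta$. The goal is to output $\beta$.
\end{problem}

\subsection{Step Two: A Lower Bound for Parallel Decision Trees}

\begin{lemma}\label{lem:query}
Let $b\ge4$ and $L=4br(2b+1)$. Any randomized parallel decision tree for Track Parity with depth at most $r$ and error at most $2/5$ makes more than $bm/6$ queries.
\end{lemma}

We allow a query to return all three bits of a cell. The main step concerns a uniformly random network, with no promise.

\begin{claim}\label{clm:track}
Fix a deterministic tree with depth $r$ and $Q\le bm/6$ queries, and fix a starting position. On a uniformly random network, the tree queries all cells of the track from that position with probability at most $m^{-2}$.
\end{claim}
\begin{proof}
Describe the track by bits $z_{1-b},\dots,z_L$, so that its position after layer $l$ is $(z_{l-b+1},\dots,z_l)$. The first $b$ bits are fixed. We can generate a uniform network as follows. Draw $z_1,\dots,z_L$ and a \emph{background} network uniformly and independently. Then overwrite the switch bit of each cell $(l,(z_{l-b+1},\dots,z_{l-1}))$ by $z_{l-b}\oplus z_l$.

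A query $(l,y)$ \emph{hits} if $y=(z_{l-b+1},\dots,z_{l-1})$. Its \emph{span} is the interval $[l-b,l]$. The background and the bits of $z$ on the span determine whether the query hits and what its answer is.

Define sets $Z_0\subseteq Z_1\subseteq\cdots$ of indices, starting from $Z_0=[1-b,0]$. In round $i$, consider the hits whose spans avoid $Z_{i-1}$. Greedily choose a maximal family of them with disjoint spans, and call these hits \emph{lucky}. Let $Z_i$ consist of all indices within distance $b$ of $Z_{i-1}$ or of a lucky span. By maximality, every hit in round $i$ has its span inside $Z_i$.

If there are $k$ lucky hits in total, then $Z_r$ is covered by $k+1$ intervals, each with at most $b+1+2br\le4br$ elements. If the whole track is queried, then $[L]\subseteq Z_r$, and hence $k\ge2b$.

Number the queries in order, and fix a set $I$ of $2b$ query numbers. We bound the probability that $I$ is the set of the first $2b$ lucky hits. Given the background, simulate the tree while uncovering $z$ gradually. Before round $i$, only the bits in the simulation's set $Z_{i-1}$ are uncovered. In round $i$, do the following.
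\begin{enumerate}
\item[$(i)$] Fail unless the queries of this round that belong to $I$ have spans disjoint from each other and from $Z_{i-1}$.
\item[$(ii)$] Uncover $z$ on these spans, and fail unless all of these queries hit.
\item[$(iii)$] Form $Z_i$, treating exactly these queries as lucky, and uncover $z$ on $Z_i$. Answer the queries with spans inside $Z_i$ correctly, and answer the others from the background.
\end{enumerate}
The simulation succeeds as soon as all of $I$ has passed step $(ii)$. Each such test compares $b-1$ fresh uniform bits with a known string. So the probability of success is at most $(2/m)^{2b}$.

If $I$ is the set of the first $2b$ lucky hits of the true execution, then by induction the simulation gives the true answers in all rounds before its last test, and it succeeds. A union bound over $I$ bounds the probability in the claim by
\[
\binom Q{2b}\Big(\frac2m\Big)^{2b}\le\Big(\frac{eQ}{bm}\Big)^{2b}\le2^{-2b}.\qedhere
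\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Let $\mathcal D_\beta$ be the uniform distribution on networks in which all tracks have parity $\beta$. Fix a deterministic tree with depth at most $r$ and at most $bm/6$ queries. Call a pair consisting of all switch bits and a transcript \emph{bad} if the transcript queries every cell of some track. By Claim~\ref{clm:track}, on a uniform network the pair is bad with probability at most $1/m$.

Under $\mathcal D_\beta$ the switch bits are uniform. Given them, any set of twist bits that omits one bit from each track is also uniform. So every pair that is not bad has the same probability under $\mathcal D_\beta$ as under the uniform distribution.

The output distributions under $\mathcal D_0$ and $\mathcal D_1$ are thus within total variation distance $2/m$. On the equal mixture, the tree is correct with probability at most $1/2+1/m<3/5$. Averaging extends this bound to randomized trees.
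\end{proof}

\subsection{Step Three: A Reduction to Hierarchical Clustering}

\begin{lemma}\label{lem:graph}
Let $m$ be large, $\ell=3Lg$ and $n\ge9m\ell$. Given an instance of $\text{Track Parity}\circ\mathrm{IP}_g$, Alice and Bob can, without communication, produce disjoint edge sets whose union is a simple $n$-vertex graph of maximum degree at most $8$ such that:
\begin{itemize}
\item if $\beta=0$, then $\OPT=O(m\ell\log\ell)$;
\item if $\beta=1$, then $\OPT=\Omega(m^2\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{A single switch.} Suppose Alice has a bit $x$ and Bob has a bit $y$. Take input terminals $i_0,i_1$ and output terminals $o_0,o_1$. For each $a\in\{0,1\}$, use three new vertices as follows.
\begin{itemize}
\item If $x=0$, Alice adds a two-edge path from $i_a$ to $o_a$ through the first new vertex.
\item If $y=0$, Bob adds a two-edge path from $i_a$ to $o_a$ through the second.
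\item If $x=1$, Alice joins $i_a$ to the third. If $y=1$, Bob joins the third to $o_{1-a}$.
\end{itemize}
The gadget connects $i_a$ to $o_{a\oplus xy}$ and to no other terminal. Each terminal has at most three edges in it. A series of $g$ gadgets therefore exchanges two lines exactly when the inner product of two $g$-bit strings is odd. In this way any bit of the network can control the exchange of two lines.

\emph{The network.} Take $2m$ lines indexed by $(u,s)$, where $u\in\{0,1\}^b$ is a position and $s\in\{0,1\}$. For $l=1,\dots,L$, perform two stages.
\begin{itemize}
\item For each position $u=(a,y)$, exchange $(u,0)$ and $(u,1)$ under the control of $\tau(l,y,a)$.
\item For each $y$ and $s$, exchange $((0,y),s)$ and $((1,y),s)$ under the control of $\sigma(l,y)$. Then rename each position $(a,y)$ as $(y,a)$.
\end{itemize}
Next, for $l=L,\dots,1$, undo the renaming and repeat the exchanges controlled by $\sigma(l,\cdot)$, with no twists. This returns every position to its starting value.

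We have used $3L$ stages, that is, $\ell$ columns of $m$ gadgets each. Apart from isolated vertices, the graph so far consists of $2m$ disjoint connected \emph{strands}. Each strand contains $\ell+1$ terminals in sequence, with $O(1)$ vertices and edges between consecutive terminals. The strand starting at input $(u,s)$ ends at output $(u,s\oplus\beta)$.

\emph{The expander.} Fix a $4$-regular graph $H$ on $m/2$ vertices with edge expansion at least a constant $h>0$. Index its $m$ edges by the positions $u$, and let edge $u$ have endpoints $v_{u,0}$ and $v_{u,1}$. Add the vertices of $H$ as \emph{hubs}. Alice joins $v_{u,s}$ to both the input terminal $(u,s)$ and the output terminal $(u,s)$. Hubs have degree $8$, and all other vertices have degree at most $6$. There are at most $9m\ell$ vertices, and we add isolated ones to reach $n$.

\emph{The case $\beta=0$.} Each strand returns to the hub it left. So each of the $m/2$ nontrivial components consists of a hub and four strands, and has $O(\ell)$ vertices. Separate the components and then split off each hub, at cost $O(\ell)$ per component. Then halve each strand recursively by columns. Each split cuts $O(1)$ edges, so a strand costs $O(\ell\log\ell)$.

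\emph{The case $\beta=1$.} The strand starting at $(u,0)$ joins $v_{u,0}$ to $v_{u,1}$. Delete any set of fewer than $hm/4$ edges. Call edge $u$ of $H$ \emph{intact} if this strand and its two hub edges are untouched.

If all components formed by the intact edges of $H$ had at most $m/4$ vertices, expansion would force at least $hm/4$ edges not to be intact. So some such component has more than $m/4$ vertices, and hence at least $m/4$ intact edges. Their strands lie in a single component of the remaining graph, which has more than $m\ell/4$ vertices. Thus $c(m\ell/4)\ge hm/4$, and Lemma~\ref{lem:profile}(a) gives $\OPT\ge hm^2\ell/16$.
\end{proof}

\subsection{Putting Everything Together: Proof of Theorem~\ref{thm:lower}}

Let $r=\Theta(p)$ bound the depth that Proposition~\ref{prop:lifting} gives for protocols with $2p$ rounds, and let $g=\lceil c_0\log n\rceil$. For each $b$, set $m=2^b$, $L=4br(2b+1)$ and $\ell=3Lg$. Choose the largest $b$ with $9m\ell\le n$. Since $p\le\sqrt n$, we get
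\[
b=\Theta(\log n),\qquad \ell=\Theta(p\log^3n),\qquad m=\Theta\Big(\frac n{p\log^3n}\Big).
\]
Also $\nu\le n$, so $g\ge c_0\log\nu$.

The two cases of Lemma~\ref{lem:graph} differ by a factor $\Omega(m/\log n)=\Omega(n/(p\log^4n))$. For small enough $c'$, an algorithm as in the theorem therefore determines $\beta$ with probability at least $2/3$.

Suppose it uses $s$ bits. Stream Alice's edges before Bob's, and let the players pass the memory back and forth. This gives a protocol with at most $2p$ rounds and $2ps$ bits. Proposition~\ref{prop:lifting} turns it into a tree for Track Parity with depth at most $r$ and $O(ps/g+1)$ queries. By Lemma~\ref{lem:query}, the number of queries exceeds $bm/6$. Hence
\[
s=\Omega\Big(\frac{gbm}p\Big)=\Omega\Big(\frac n{p^2\log n}\Big).
\]
This proves Theorem~\ref{thm:lower}.

\section{Beating the Threshold with Slightly Sublinear Memory}\label{sec:landmarks}

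The hard instances above have bounded degree. On such graphs, polynomially many passes do give a polynomial saving in memory. Result~\ref{res:landmarks} follows from the next theorem with $K=p^{1/4}/\polylog\,n$, or from the one-pass algorithm of~\cite{ACLMW} when this value is less than $1$.

\begin{theorem}\label{thm:landmarks}
Fix a constant $\Delta$. For every integer $1\le K\le n^{1/4}$, there is an algorithm with ratio $\Ot(K^6)$ on unweighted graphs of maximum degree $\Delta$ that makes $\Ot(K^4)$ passes and uses $\Ot(n/K)$ bits.
\end{theorem}

The algorithm contracts every vertex to a landmark found by a random walk. The use of landmarks and walks to save space goes back to~\cite{BKRU}.

\begin{proof}
\emph{The contraction.} Assume $\Delta$ is a power of two. From a vertex $u$, the walk picks $i\in[\Delta]$ uniformly and moves to the $i$-th smallest neighbor of $u$, staying put if there is none. Its transition matrix is symmetric.

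Make each vertex a \emph{landmark} independently with probability $\min\{1,3\ln n/K\}$, and store the landmarks. Give each vertex its own walk of $t=4\Delta K^3\lceil3\log_2n\rceil$ steps. Each walk has uniform instructions, and the instruction sequences of different vertices are $\kappa$-wise independent, where $\kappa=\lceil3\log_2n\rceil$. One polynomial hash function per step stores them in $\Ot(t)=\Ot(n/K)$ bits.

Let $\lambda(v)$ be the first landmark on the walk of $v$, if there is one. Let $G'$ be the multigraph on the landmarks with an edge $\lambda(u)\lambda(v)$ for each edge $uv$ whose two labels are defined and distinct. The \emph{mass} of a landmark $x$ is $|\lambda^{-1}(x)|$.

Two properties hold with probability $1-o(1)$.
\begin{enumerate}
\item[$(i)$] \emph{The label is defined on every component with at least $K$ vertices.} In such a component, the commute time identity shows that the walk leaves any set of fewer than $K$ vertices within $2\Delta K^2$ expected steps. So it sees $K$ distinct vertices within $2\Delta K^3$ expected steps, and within $t$ steps except with probability $n^{-3}$. These vertices include a landmark except with probability $n^{-3}$.
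\item[$(ii)$] \emph{All masses are at most a power of two $k_0=\Theta(t)$, with $k_0\ge K$.} By symmetry, the number $Y$ of walks visiting a given vertex has mean at most $t+1$. Then $\Exp\binom Y\kappa\le(t+1)^\kappa/\kappa!$, which gives $\Pr[Y\ge2(t+1)+\kappa]\le2^{-\kappa}\le n^{-3}$.
\end{enumerate}

\emph{The estimate.} Let $c'(k)$ be the least number of edges of $G'$ cut by a partition into parts of mass at most $k$. Define
\[
Z=k_0W+\sum_k2k\,c'(k),
\]
where $k$ ranges over the powers of two in $[k_0,n)$.

A partition of $G'$ pulls back to the components of $G$ with at least $K$ vertices, and each smaller component can form a part by itself. So $c(k)\le c'(k)$, and Lemma~\ref{lem:profile}(c) gives $\OPT\le Z$.

Conversely, for each $k$, fix a partition of $V$ into parts of size at most $k/k_0$ that cuts $f\le k_0\OPT/k$ edges. By $(ii)$, its restriction to the landmarks has parts of mass at most $k$. The image of an edge $uv$ is cut only if $uv$ is cut, or if the walk of $u$ or $v$ crosses a cut edge.

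By symmetry, the $n$ walks cross cut edges $2tf/\Delta$ times in expectation. So the expected number of cut edges in $G'$ is at most $f+2tf\le3tf$. Summing over $k$ and applying Markov's inequality, we get $Z=O(tk_0\log n)\cdot\OPT=\Ot(K^6)\cdot\OPT$ with probability at least $0.9-o(1)$.

\emph{Implementation.} Process the vertices in $O(K)$ batches of size $\lceil n/K\rceil$. For each batch, one pass finds its neighbors, and $t$ more passes run the walks of the batch and its neighbors. Update the masses, and feed each edge of $G'$ to the sparsifier of Proposition~\ref{prop:sparsifier} when the smaller endpoint of the original edge is processed.

This takes $O(Kt)=\Ot(K^4)$ passes and $\Ot(n/K)$ bits. The sparsifier preserves the cut weight of every partition within a constant factor. So exhaustive search, within the same space, approximates each $c'(k)$, and hence $Z$, within a constant factor. Dividing by a suitable $\Ot(K^6)$ factor gives the output.
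\end{proof}

\end{document}
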